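\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\viol}{\mathsf{viol}}
\newcommand{\chmodels}{\models_{\mathrm{ch}}}

\begin{document}

\title{Every Riesz Modal Logic Is Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

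\begin{abstract}
Riesz modal logic, due to Furber, Mardare and Mio, is a real-valued logic of Markov processes whose modality is expectation. We prove that each of its extensions by axiom schemes is sound and complete for the class of Markov processes that it defines. The corresponding statement is false for ordinary modal logic, and we show that it is false for Boolean probability logic. The result extends to probabilistic while programs, and it yields a Dedekind completion that preserves all axioms and a Goldblatt--Thomason theorem for arbitrary classes. We then construct one axiom, with one real parameter, from which every extension in a given finite language is obtained by hiding finitely many modalities. Finally, we show that continuous state spaces cannot be avoided. Every proper extension has the same countable Markov chains as continuum many others, and the consequences of a single axiom, which form a $\Pi^0_2$ set over Markov processes, can be $\Pi^1_1$-complete over Markov chains.
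\end{abstract}

\maketitle

\section{Introduction}

Modal logic is seldom applied to the class of all transition systems. Usually something is known about the systems at hand, for instance that two actions commute, and this knowledge is recorded in an axiom scheme. Does the resulting calculus prove everything that holds in the systems validating the scheme? Much of the theory of modal logic grew out of this question.

\begin{itemize}
\item[] \textbf{Completeness}: the answer is positive for large families of axioms, such as those of Sahlqvist \cite{Sah75}. These axioms are \emph{canonical}: if they hold in an algebra, then they hold in its dual frame under all valuations.\smallskip
\item[] \textbf{Incompleteness}: it was conjectured in the Lemmon notes \cite{Lem77} that the answer is always positive. This was refuted by Thomason \cite{Tho74} and Fine \cite{Fin74}. Blok \cite{Blo78} showed that a logic shares its frames with either no other logic or continuum many. Thomason \cite{Tho75} reduced second-order consequence to consequence over frames. We refer to \cite{HL19} for the history.\smallskip
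\item[] \textbf{Definability}: Goldblatt and Thomason \cite{GT75} characterized the modally definable classes of frames, among the elementary ones, by four closure properties.
\end{itemize}

\subsection{Probabilistic logics}

The same question arises for Markov processes. Stationarity of a measure, the Chapman--Kolmogorov equations, Harsanyi's condition on beliefs and the equivalence of two programs are all naturally stated as axiom schemes.

For the Boolean logic with operators ``the probability is at least $r$'', completeness has been proved one class at a time. There are results for all Markov processes and for Harsanyi type spaces \cite{HM01,Zho09,Gol10,KMP13}, and for several classes of measure-preserving systems \cite{CP24}. A Goldblatt--Thomason theorem was recently obtained in \cite{CPZ26}, for processes equipped with a countable algebra of admissible sets. We know of no completeness theorem that covers arbitrary axiom schemes.

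\subsection{Real-valued probabilistic logics}

Following Kozen \cite{Koz85}, one can instead interpret formulas as real-valued functions and the modality as expectation. Furber, Mardare and Mio \cite{FMM20} based such a logic on the theory of Riesz spaces. They proved a duality between its algebras and topological Markov processes, and deduced that its equational axioms, together with the infinitary Archimedean rule, are complete for the class of all processes. Lucas and Mio showed that this logic is decidable \cite{LM22} and that the Archimedean rule is redundant in it \cite{LM21}. For the more expressive logic probabilistic CTL, which motivated \cite{FMM20}, Chodil and Ku\v{c}era \cite{CK25} showed that validity is not even arithmetical.

These results concern the class of all processes or of all chains. For an extension by axioms, duality provides a process in which the axioms hold under \emph{continuous} valuations. This much is true of ordinary modal logic as well. The problem of completeness is to obtain a process in which they hold under \emph{all} valuations.

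\subsection{Contributions of this work}

We show that the analogue of Lemmon's conjecture is true for Riesz modal logic (Theorem \ref{thm:complete}):
\begin{center}
\emph{for every set $\Gamma$ of axiom schemes, a formula is derivable from $\Gamma$\\ if and only if it is valid in every Markov process that validates $\Gamma$.}
\end{center}
Validity refers to all measurable valuations, and a derivation uses the Archimedean rule once, as its last step.

The proof is short. Suprema do not commute with bounded pointwise limits, but expectations do. Validity therefore spreads from the continuous functions through the whole Baire hierarchy, and every axiom is canonical (Theorem \ref{thm:canon}).

We also show that three features of the framework of \cite{FMM20} are each necessary for this result. It fails for Boolean formulas, it fails for countable Markov chains, and it fails without the Archimedean rule.

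\subsection{Technical results}

Canonicity has several consequences. The completeness theorem remains true, with one more infinitary rule, when the axioms contain while loops (Theorem \ref{thm:limit} and Corollary \ref{cor:while}). Every Archimedean modal Riesz space embeds into a Dedekind complete one that validates the same formulas (Theorem \ref{thm:dedekind}). The Goldblatt--Thomason theorem holds for arbitrary classes of measurable processes (Theorem \ref{thm:gt}). In contrast, Boolean probability logic has an extension that is incomplete whichever rules sound for models are allowed (Proposition \ref{prop:boolean}).

Our second main result is an analogue of Higman's embedding theorem (Theorem \ref{thm:universal}). For each finite set of modalities there is a single axiom $U_r$, containing finitely many additional modalities and a real parameter $r$, such that \emph{every} logic is a fragment of the logic axiomatized by some $U_r$. The rational values of $r$ give exactly the recursively axiomatizable logics.

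Finally we consider countable Markov chains. We prove a version of Blok's dichotomy in which the least logic is the only one determined by its chains (Theorem \ref{thm:blok}). Using $U_r$, we find one axiom with one modality whose consequences are $\Pi^0_2$-complete over Markov processes and $\Pi^1_1$-complete over Markov chains (Theorem \ref{thm:complexity}). These are the largest possible complexities.

\subsection{Organization of this work}\ \smallskip

\noindent\textbf{Section \ref{sec:background}: Technical background.} We fix notation and state the classical results that we use.\smallskip

\noindent\textbf{Section \ref{sec:logics}: Riesz modal logics.} We define validity and derivability and give examples.\smallskip

\noindent\textbf{Section \ref{sec:complete}: Canonicity and completeness.} We prove the main theorem.\smallskip

\noindent\textbf{Section \ref{sec:applications}: Applications of canonicity.} We treat iteration, completions and definability, and compare with Boolean probability logic.\smallskip

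\noindent\textbf{Section \ref{sec:universal}: A universal axiom.} We construct $U_r$.\smallskip

\noindent\textbf{Section \ref{sec:chains}: Markov chains.} We prove the dichotomy and the complexity results.\smallskip

\noindent\textbf{Section \ref{sec:conclusions}: Conclusions.} We list some remaining questions.\smallskip

\noindent\textbf{Appendix \ref{app:unimodal}:} We reduce finitely many modalities to one.

\section{Technical background}\label{sec:background}

Throughout, $A$ is a nonempty countable set of labels.

\subsection{Markov processes}

\begin{definition}
A \emph{Markov process} is a measurable space $X$, possibly empty, with a subprobability kernel $\kappa_a$ for each $a\in A$. On the space $B(X)$ of bounded measurable real functions we put
\[
(\dm a f)(x)=\int_X f\,d\kappa_a(x).
\]
The process is a \emph{Markov chain} if $X$ is countable and all its subsets are measurable. It is \emph{topological} if $X$ is a compact Hausdorff space, its $\sigma$-algebra is the Baire $\sigma$-algebra (the one generated by $C(X)$), and each $\dm a$ maps $C(X)$ into $C(X)$.
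\end{definition}

The topological processes are those of \cite{FMM20}. By the Riesz--Markov--Kakutani theorem, each positive linear functional on $C(X)$ is integration against a unique finite Baire measure. We also need the following standard fact.

\begin{fact}\label{fact:baire}
Let $X$ be compact Hausdorff. The Baire measurable functions $X\to[0,1]$ form the least class that contains the continuous functions $X\to[0,1]$ and is closed under pointwise limits of sequences.
\end{fact}

\subsection{Modal Riesz spaces}

A Riesz space is a lattice-ordered real vector space \cite{LZ71}. We write $\sqcup,\sqcap$ for the lattice operations, $f^+=f\sqcup0$ and $|f|=f\sqcup-f$. Our Riesz spaces have a \emph{strong unit} $1\geq0$, meaning that each $|f|$ lies below some multiple of $1$, and we write $r$ for $r1$. The space is \emph{Archimedean} if $f+\frac1n\ge0$ for all $n\geq 1$ implies $f\ge0$.

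\begin{definition}[\cite{FMM20}]
A \emph{modal Riesz space} is a Riesz space with strong unit and with positive linear operators $\dm a$, for $a\in A$, such that $\dm a1\le1$.
\end{definition}

For each Markov process $X$, the space $B(X)$ is an Archimedean modal Riesz space. Let $\Spec(R)$ be the set of unit-preserving Riesz homomorphisms $x:R\to\R$, with the topology of pointwise convergence, and put $\hat f(x)=x(f)$.

\begin{theorem}[Yosida; see {\cite[\S\S27, 45]{LZ71}}]\label{thm:yosida}
The space $\Spec(R)$ is compact Hausdorff, and $f\mapsto\hat f$ is a Riesz homomorphism onto a uniformly dense subspace of $C(\Spec(R))$. Moreover, $\hat f\ge0$ if and only if $f+\frac1n\ge0$ for all $n\geq 1$.
\end{theorem}

\section{Riesz modal logics: syntax, semantics and derivations}\label{sec:logics}

To express schemes, we add countably many variables $p$ to the language of \cite{FMM20}.

\begin{definition}[Syntax]
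Formulas are given by the grammar
\[
\phi,\psi::=p\mid0\mid1\mid r\phi\mid\phi+\psi\mid\phi\sqcup\psi\mid\phi\sqcap\psi\mid\dm a\phi\qquad(r\in\R,\ a\in A).
\]
A formula is \emph{rational} (\emph{dyadic}) if all its scalars are rational (dyadic rational).
\end{definition}

We write $[\phi]$ for $(\phi\sqcup0)\sqcap1$, and $\Diamond$ for $\dm a$ when one label is singled out. A \emph{constant} $c$ is the formula $\dm c1$ for a label $c$ that has no other use. Its value can be any measurable function $X\to[0,1]$.

\begin{definition}[Semantics]
A \emph{valuation} in a modal Riesz space $R$ assigns to each variable an element between $0$ and $1$. It gives each formula a value $\sem\phi_v\in R$. The formula $\phi$ is \emph{valid} in $R$, written $R\models\phi$, if $\sem\phi_v\ge0$ for all $v$. It is valid in a Markov process $X$ if it is valid in $B(X)$.

We write $\Gamma\models\phi$ if $\phi$ is valid in every Markov process that validates all members of $\Gamma$, and $\Gamma\chmodels\phi$ for the same condition on Markov chains.
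\end{definition}

As an axiom, $\phi\le\psi$ stands for $\psi-\phi$, and $\phi=\psi$ stands for $-|\phi-\psi|$. Finitely many axioms can be combined into one using $\sqcap$.

\begin{example}
The following conditions are defined by axioms.
\begin{center}
\begin{tabular}{ll}
$\kappa_a$ and $\kappa_b$ commute: & $\dm a\dm bp=\dm b\dm ap$\\
Chapman--Kolmogorov (rational times): & $\dm s\dm tp=\dm{s+t}p$\\
each $\kappa_m(x)$ is stationary for $\kappa_a$: & $\dm m\dm ap=\dm mp$\\
an $L^1$ Poincar\'e inequality: & $\dm m|p-\dm mp|\le r\dm m|p-\dm ap|$\\
determinism: & $\Diamond1=1,\quad\Diamond(p\sqcup q)=\Diamond p\sqcup\Diamond q$
\end{tabular}
\end{center}
\end{example}

\begin{definition}[Derivations]
We write $\Gamma\vdash_0\phi$ if $\phi\ge0$ has a finite derivation in equational logic, with the variables treated as constant symbols, from:
\begin{enumerate}
\item the equations of Riesz spaces, $0\le1$, and the equations saying that each $\dm a$ is linear and positive with $\dm a1\le1$;
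\item $0\le p\le1$, for each variable $p$;
\item $\gamma([\psi_1],\dots,[\psi_n])\ge0$, for all $\gamma(p_1,\dots,p_n)\in\Gamma$ and all formulas $\psi_i$.
\end{enumerate}
We write $\Gamma\vdash\phi$ if $\Gamma\vdash_0\phi+\frac1n$ for all $n\ge1$. This last step is the \emph{Archimedean rule}. A \emph{Riesz modal logic}, or just a \emph{logic}, is a set $L$ of formulas such that $L\vdash\phi$ implies $\phi\in L$.
\end{definition}

Derivations are sound in each $B(X)$. Hence $\Gamma\vdash\phi$ implies $\Gamma\models\phi$, and the set $\Log(X)$ of formulas valid in $X$ is a logic.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For each $\phi$ there is an integer $M_\phi\ge1$ with $\vdash_0|\phi|\le M_\phi$.
\item For each $\phi$ and $n$ there is a dyadic $\phi'$ with $\vdash_0|\phi-\phi'|\le2^{-n}$.
\item If $\Gamma$ is a recursively enumerable (r.e.) set of rational formulas, then so is the set of rational $\phi$ with $\Gamma\vdash_0\phi$.
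\end{enumerate}
For rational $\phi$, both $M_\phi$ and $\phi'$ can be computed.
\end{lemma}
\begin{proof}
Items (1) and (2) follow by induction on $\phi$, using $|\dm af|\le\dm a|f|$, as in \cite[\S\S6--7]{FMM20}. In (3), a derivation may contain irrational scalars. Once its shape and the members of $\Gamma$ that it uses are fixed, its correctness is a finite system of polynomial equations and inequalities over $\mathbb Q$ in these scalars. Solvability of such a system is decidable by Tarski's theorem.
\end{proof}

\section{Canonicity and completeness}\label{sec:complete}

The next lemma has no counterpart in Kripke semantics.

\begin{lemma}\label{lem:cont}
Let $X$ be a Markov process and let $v_n,v$ be valuations such that $v_n(p)\to v(p)$ pointwise for each variable $p$ of $\phi$. Then $\sem\phi_{v_n}\to\sem\phi_v$ pointwise.
\end{lemma}
\begin{proof}
We use induction on $\phi$. The Riesz operations of $\R$ are continuous. If $\phi=\dm a\psi$, the functions $\sem\psi_{v_n}$ converge pointwise and are bounded by $M_\psi$, so the dominated convergence theorem applies to each measure $\kappa_a(x)$.
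\end{proof}

We now recall the dual process of \cite[\S5]{FMM20}, and check that its construction does not need the Archimedean property.

\begin{lemma}\label{lem:dual}
For each modal Riesz space $R$, the space $\Spec(R)$ is a topological Markov process in a unique way such that $\dm a\hat f=\widehat{\dm af}$ for all $f\in R$ and $a\in A$.
\end{lemma}
\begin{proof}
Let $X=\Spec(R)$ and $x\in X$. If $\hat f\ge0$, then $f+\frac1n\ge0$, and hence $\dm af+\frac1n\ge\dm a(f+\frac1n)\ge0$, for all $n$. Thus $x(\dm af)\ge0$. It follows that $\hat f\mapsto x(\dm af)$ is a well-defined positive linear functional of norm at most $1$. By density it extends uniquely to $C(X)$, and so it determines a Baire subprobability measure $\kappa_a(x)$.

The function $x\mapsto\int g\,d\kappa_a(x)$ is continuous when $g=\hat f$. It is therefore continuous for all $g\in C(X)$, by uniform approximation. It is measurable for all $g\in B(X)$, by Fact \ref{fact:baire} and dominated convergence.
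\end{proof}

\begin{theorem}[Canonicity]\label{thm:canon}
If $R\models\phi$, then $\phi$ is valid in the Markov process $\Spec(R)$. If $R$ is Archimedean, the converse also holds.
\end{theorem}
\begin{proof}
Let $X=\Spec(R)$ and suppose that $R\models\phi(p_1,\dots,p_n)$. Let $G$ be the set of tuples $(g_1,\dots,g_n)$ of measurable functions $X\to[0,1]$ at which the value of $\phi$ is everywhere nonnegative. By Lemma \ref{lem:cont}, $G$ is closed under pointwise limits of sequences.

By Lemma \ref{lem:dual}, $G$ contains $(\widehat{[f_1]},\dots,\widehat{[f_n]})$ for all $f_i\in R$. By density it contains all continuous tuples. Suppose it contains all tuples whose first $i$ entries are measurable and whose other entries are continuous. Fix such a tuple and vary entry $i+1$. The choices for which the tuple is in $G$ include the continuous functions and are closed under pointwise limits. By Fact \ref{fact:baire} they include all measurable functions. After $n$ steps we obtain $X\models\phi$.

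If $R$ is Archimedean, then $f\mapsto\hat f$ embeds $R$ into $B(X)$, which gives the converse.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For every set $\Gamma$ of formulas there are a metrizable topological Markov process $X_\Gamma$ with $X_\Gamma\models\Gamma$, and a continuous valuation $v$ on it, such that the following are equivalent for every $\phi$:
\begin{enumerate}
\item $\Gamma\vdash\phi$;
\item $\Gamma\models\phi$;
\item $\sem\phi_v\ge0$ in $X_\Gamma$.
\end{enumerate}
Moreover, the functions $\sem\phi_v$ are uniformly dense in $C(X_\Gamma)$.
\end{theorem}
\begin{proof}
Let $R$ be the algebra of formulas modulo the equalities finitely derivable from $\Gamma$. Its unit is strong by Lemma \ref{lem:basic}(1). Every element between $0$ and $1$ is the class of a formula $[\psi]$, so $R\models\Gamma$. Put $X_\Gamma=\Spec(R)$. Then $X_\Gamma\models\Gamma$ by Theorem \ref{thm:canon}.

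Let $v(p)=\hat p$. By Lemma \ref{lem:dual} we have $\sem\phi_v=\hat\phi$ for all $\phi$, and these functions are dense. By Lemma \ref{lem:basic}(2) the countably many dyadic formulas already give a dense set, so $X_\Gamma$ is metrizable.

Now (1) implies (2) by soundness, and (2) implies (3) because $X_\Gamma\models\Gamma$. If (3) holds, Theorem \ref{thm:yosida} gives $\phi+\frac1n\ge0$ in $R$ for all $n$, which is (1).
\end{proof}

In particular, every logic is the logic of a single Markov process on a compact metric space.

\begin{remark}
Completeness is strong. Let $\Theta$ be a set of formulas, and suppose that $\Gamma\vdash1\sqcap\theta_1\sqcap\dots\sqcap\theta_n\le-\varepsilon$ holds for no $\theta_i\in\Theta$ and $\varepsilon>0$. By compactness there is then a state of $X_\Gamma$ at which all members of $\Theta$ are nonnegative under $v$.
\end{remark}

\section{Applications of canonicity}\label{sec:applications}

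For a word $w=a_1\cdots a_n$ we write $\dm w=\dm{a_1}\cdots\dm{a_n}$, and $\kappa_w$ for the corresponding kernel. For the empty word, $\kappa_w(x)$ is the Dirac measure at $x$.

\subsection{Iteration}

Least fixed points are not described by axioms alone: one also has to say that their approximants converge.

\begin{definition}
A \emph{limit condition} over $\Gamma$ is a sequence $(\psi_n)$ of variable-free formulas with $\Gamma\vdash0\le\psi_{n+1}\le\psi_n$ for all $n$. A process \emph{satisfies} it if $\sem{\psi_n}\to0$ pointwise. Its \emph{limit rule} is
\[
\frac{\phi\le\dm w\psi_0\qquad\phi\le\dm w\psi_1\qquad\phi\le\dm w\psi_2\qquad\cdots}{\phi\le0}\qquad(w\in A^*).
\]
\end{definition}

We combine Theorem \ref{thm:complete} with the Baire category argument that was used for Boolean probability logic in \cite{KLMP13,KMP13}.

\begin{theorem}\label{thm:limit}
Let $\mathcal T$ be a countable set of limit conditions over $\Gamma$. Let $L$ be the least logic that contains $\Gamma$ and is closed under their limit rules. Then $\phi\in L$ if and only if $\phi$ is valid in every process that validates $\Gamma$ and satisfies $\mathcal T$.
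\end{theorem}
\begin{proof}
The limit rules are sound by dominated convergence. For the converse, take $X=X_L$ and $v$ from Theorem \ref{thm:complete}. For $\psi=(\psi_n)\in\mathcal T$ and $w\in A^*$, put $g_{w,\psi}=\inf_n\sem{\dm w\psi_n}\ge0$.

For $\varepsilon>0$ the set $F=\{g_{w,\psi}\ge\varepsilon\}$ is closed. Suppose that it has an interior point. By Urysohn's lemma and density, some $\sem\phi_v$ is at most $\varepsilon$ on $F$, at most $0$ outside $F$, and positive somewhere. Then $\sem\phi_v\le\sem{\dm w\psi_n}$ for all $n$. By Theorem \ref{thm:complete}, all premises of the limit rule belong to $L$. So $\phi\le0$ belongs to $L$, a contradiction.

By Baire's theorem, the set $Z$ on which all $g_{w,\psi}$ vanish is a dense $G_\delta$. For $x\in Z$ we have $\int g_{w,\psi}\,d\kappa_a(x)=g_{aw,\psi}(x)=0$, so $\kappa_a(x)$ is carried by $Z$. Hence $Z$ is a Markov process, and formulas have the same values on $Z$ as they have in $X$. Valuations on $Z$ extend to $X$, so $Z\models\Gamma$, and $Z$ satisfies $\mathcal T$ by definition. If $\phi\notin L$, the open set $\{\sem\phi_v<0\}$ is nonempty and therefore meets $Z$.
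\end{proof}

We apply this to the while programs of Kozen's probabilistic PDL \cite{Koz85}. Let $b$ range over Boolean combinations of countably many atomic tests. Take as labels the programs built from countably many atomic programs and the tests $b?$ by composition, choice $+_r$ with rational probability $r$, conditionals and loops. A \emph{standard} process interprets atomic programs as kernels, atomic tests as measurable sets, and compound programs as in \cite{Koz85}. Write $t_b=\dm{b?}1$ and $W=\mathsf{while}\ b\ \mathsf{do}\ \pi$, and let $\Gamma_{\mathrm{prog}}$ consist of the axioms
\begin{gather*}
\dm{b?}p=t_b\sqcap p,\qquad t_{\neg b}=1-t_b,\qquad t_{b\wedge b'}=t_b\sqcap t_{b'},\\
\dm{\pi;\pi'}p=\dm\pi\dm{\pi'}p,\qquad\dm{\pi+_r\pi'}p=r\dm\pi p+(1-r)\dm{\pi'}p,\\
\dm{\mathsf{if}\ b\ \mathsf{then}\ \pi\ \mathsf{else}\ \pi'}p=\dm{b?;\pi}p+\dm{\neg b?;\pi'}p,\qquad
\dm Wp=\dm{\neg b?}p+\dm{b?;\pi}\dm Wp.
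\end{gather*}
For each loop, put $\psi_n=\dm{b?;\pi}^n\dm W1$. This is a limit condition, because $\psi_n-\psi_{n+1}=\dm{b?;\pi}^nt_{\neg b}$.

\begin{corollary}\label{cor:while}
For every set $\Gamma$ of formulas over while programs, the least logic containing $\Gamma\cup\Gamma_{\mathrm{prog}}$ and closed under the limit rules for loops is sound and complete for the standard processes that validate $\Gamma$.
\end{corollary}
\begin{proof}
It suffices to show that the processes validating $\Gamma_{\mathrm{prog}}$ and satisfying the limit conditions are the standard ones. Taking $p=\frac12$ in the first axiom shows that $t_b$ is an indicator function. The axioms other than the last are then the defining clauses of the standard semantics. The last one gives
\[
\dm W=\sum_{k<n}\dm{b?;\pi}^k\dm{\neg b?}+\dm{b?;\pi}^n\dm W .
\]
So $\dm W$ has its standard value $\sum_k\dm{b?;\pi}^k\dm{\neg b?}$ exactly when $\sem{\psi_n}\to0$.
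\end{proof}

\begin{remark}
Let $(\chi_n)$ be a provably increasing sequence of variable-free formulas with values in $[0,1]$. The axioms $\chi_n\le c$ and the limit condition $(c-\chi_n)$ make a new constant $c$ equal to $\sup_n\chi_n$. Thresholds $\sup_n[n\chi]$ and the probabilities of until formulas have this form. So Theorem \ref{thm:limit} also applies to probabilistic CTL, with its atomic propositions taken as constants, over any class of processes defined by axioms.
\end{remark}

\subsection{Dedekind complete modal Riesz spaces}

A Riesz space is \emph{Dedekind complete} if each nonempty bounded set has a supremum. To provide fixed points, it is proved in \cite[\S4.1]{FMM20} that every Archimedean modal Riesz space embeds into a Dedekind complete one. That construction is only shown to preserve the basic axioms. The following one preserves all axioms.

\begin{theorem}\label{thm:dedekind}
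Every Archimedean modal Riesz space $R$ embeds into a Dedekind complete modal Riesz space whose operators are order continuous and which validates the same formulas as $R$.
\end{theorem}
\begin{proof}
Fix reals $c_w>0$ with $\sum_{w\in A^*}c_w<\infty$. For a state $x$ of a process $X$ put
\begin{equation}\label{eq:nu}
\nu_x=\sum_wc_w\kappa_w(x).
\end{equation}
If $\nu_x(N)=0$, then $x\notin N$ and $\int\kappa_a(y)(N)\,d\nu_x(y)=\sum_wc_w\kappa_{wa}(x)(N)=0$. Hence each $\dm a$ acts on $L^\infty(\nu_x)$, which becomes a homomorphic image of $B(X)$. This space is Dedekind complete, and each supremum in it is the supremum of a countable subfamily. So its operators are order continuous, by monotone convergence.

Now take $X=\Spec(R)$, and let $R'$ be the space of uniformly bounded families in $\prod_xL^\infty(\nu_x)$. It is Dedekind complete, with order continuous operators. The map $R\to R'$ is injective, since a $\nu_x$-null function vanishes at $x$. Thus every formula valid in $R'$ is valid in $R$. Conversely, a formula valid in $R$ is valid in $B(X)$ by Theorem \ref{thm:canon}, hence in each $L^\infty(\nu_x)$, and hence in $R'$.
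\end{proof}

\subsection{Definable classes}

A \emph{morphism} of processes is a measurable map $h:X\to Y$ such that $\dm a(g\circ h)=(\dm ag)\circ h$ for all $g\in B(Y)$. It is an \emph{embedding} if it is injective and every member of $B(X)$ has the form $g\circ h$. The analogue of the ultrafilter extension is $X^+=\Spec(B(X))$.

\begin{theorem}\label{thm:gt}
A class $K$ of Markov processes has the form $\{X\mid X\models\Gamma\}$ if and only if:
\begin{enumerate}
\item $K$ is closed under disjoint unions, including the empty one;
\item if $X\to Y$ is a surjective morphism and $X\in K$, then $Y\in K$;
\item if $X\to Y$ is an embedding and $Y\in K$, then $X\in K$;
\item $X\in K$ if and only if $X^+\in K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1)--(3) are necessary because validity passes to bounded products, subalgebras and homomorphic images. Condition (4) is necessary by Theorem \ref{thm:canon}.

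For sufficiency we follow \cite{GT75}. A homomorphism $R\to R'$ of Archimedean modal Riesz spaces induces a continuous map $\Spec(R')\to\Spec(R)$. This map is a morphism, by Lemma \ref{lem:dual} and Fact \ref{fact:baire}. If the homomorphism is injective, the map is surjective, since otherwise some nonzero $\hat f$ would vanish on its image. If the homomorphism is surjective, the map is an embedding, by Tietze's theorem.

Suppose that $X$ validates every formula valid throughout $K$. Use one variable for each $f\in B(X)$ with $0\le f\le1$, and let $u$ be the evident valuation. For each formula in these variables that is not valid throughout $K$, choose a member of $K$ and a valuation refuting it. Let $(Y,v)$ be their disjoint union, so that $Y\in K$. Let $C\subseteq B(Y)$ be the subalgebra of all $\sem\phi_v$.

If $\sem\phi_v=0$, then $\phi=0$ is valid throughout $K$, and so $\sem\phi_u=0$. Hence $\sem\phi_v\mapsto\sem\phi_u$ is a surjective homomorphism $C\to B(X)$. We obtain a surjective morphism $Y^+\to\Spec(C)$ and an embedding $X^+\to\Spec(C)$. Conditions (2)--(4) now give $X\in K$.
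\end{proof}

\subsection{Relation with Boolean probability logic}

Consider the Boolean language with variables and operators $P_{\ge r}$ and $P_{>r}$, over processes with one kernel $\kappa$. Variables denote measurable sets, and $P_{\ge r}\Phi$ holds at $x$ if $\kappa(x)(\sem\Phi)\ge r$; similarly for $P_{>r}$. Theorem \ref{thm:complete} has no analogue for this language. We show this by adapting van Benthem's example \cite{vB79}. Put $\blacklozenge=P_{>0}$, $\blacksquare=\neg\blacklozenge\neg$, and
\[
\beta=\blacksquare\blacklozenge\top\to\blacksquare(\blacksquare(\blacksquare p\to p)\to p),\qquad\theta=\blacksquare\blacklozenge\top\to\blacksquare\bot.
\]
Holliday and Litak \cite{HL19} proved that if a modal Boolean algebra validates $\beta$, and its operator $\blacklozenge$ preserves all existing joins, then it validates $\theta$.

\begin{proposition}\label{prop:boolean}
Every Markov process that validates $\beta$ validates $\theta$. But $\theta$ cannot be derived from $\beta$ using substitution and any rules, finitary or not, that preserve truth at all states of a process under a fixed valuation.
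\end{proposition}
\begin{proof}
Let $X$ validate $\beta$, let $x\in X$, and take $\nu_x$ from \eqref{eq:nu}. The operator $\blacklozenge$ acts on the measure algebra of $\nu_x$ and preserves countable joins. Every join in this algebra is the join of a countable subfamily, so $\blacklozenge$ preserves all joins. The algebra validates $\beta$, and hence $\theta$. Thus $\theta$ fails only on a $\nu_x$-null set, which cannot contain $x$.

For the second claim, consider the chain on $\N\cup\{\infty,\infty'\}$ in which $\infty'$ moves to $\infty$ with probability $1$, and $\infty$ moves to $m\in\N$ with probability $2^{-m-1}$. Let $\kappa(0)=0$. For $n\ge1$, let $\kappa(n)$ be the image of $\kappa(\infty)$ under $m\mapsto\min(m,n-1)$.

Call a set $S$ \emph{admissible} if $n\in S\Leftrightarrow\infty\in S$ for all large $n$. For such $S$ we have $\kappa(n)(S)=\kappa(\infty)(S)$ for all large $n$. So the admissible sets are closed under all connectives. Consequently, the formulas that are true everywhere under all admissible valuations are closed under substitution and under the rules in question.

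The formula $\theta$ fails at $\infty'$, so it remains to check $\beta$. Its antecedent holds only at $0$ and $\infty'$, and its consequent is trivial at $0$. At $\infty'$ we need $\blacksquare(\blacksquare p\to p)\to p$ to hold at $\infty$. If $\blacksquare p\to p$ holds throughout $\N$, then so does $p$, by induction. By admissibility $p$ then holds at $\infty$.
\end{proof}

\section{A universal axiom}\label{sec:universal}

In this section $A$ is finite. If $A\subseteq A'$, the \emph{$A$-reduct} of a process with labels in $A'$ is obtained by forgetting the other kernels. We write $X\times\N$ for the disjoint union of countably many copies of $X$. It validates the same formulas as $X$.

\begin{theorem}\label{thm:universal}
There are a finite set $A'\supseteq A$ and a formula $U_r$ over $A'$, rational except for one real parameter $r$, with the following property. For every set $\Gamma$ of formulas over $A$ there is $r\in[0,1]$ such that:
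\begin{enumerate}
\item[(a)] the $A$-reduct of each process validating $U_r$ validates $\Gamma$;
\item[(b)] if $X\models\Gamma$, then $X\times\N$ is the $A$-reduct of a process validating $U_r$.
\end{enumerate}
If $\Gamma$ is an r.e.\ set of rational formulas, then $r$ can be taken rational.
\end{theorem}

The statement is modelled on Higman's theorem for groups \cite{Hig61} and on finite axiomatizability with additional predicates \cite{CV58}. In the proof, the coding of sequences is that of J\'onsson--Tarski pairing algebras \cite{JT61}. The idea of storing an infinite object in the digits of a real number appears in \cite{SS94}, and in the universality theorem for finitely forcible graphons \cite{CKM18}.

The axiom will say that one variable, read as a sequence of functions, can violate a member of $\Gamma$ only to the extent that it evaluates subformulas incorrectly.

\subsection{Listings and counter machines}

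The \emph{basic operations} on a pair of arguments $(x,y)$ are $0$, $1$, $\frac12(x+y)$, $x\sqcup y$ and $\dm ax$, for $a\in A$. A formula built from variables by basic operations is called \emph{positive}. Its values lie in $[0,1]$.

\begin{lemma}\label{lem:normal}
From a dyadic formula $\phi$ one can compute $k\in\N$ and positive formulas $\alpha,\beta$ such that $\phi=2^k(\alpha-\beta)$ is valid in all processes.
\end{lemma}
\begin{proof}
Write $x\oplus y$ for $\frac12(x+y)$. Variables, $0$ and $1$ have the required form. Replacing $\alpha,\beta$ by $\alpha\oplus0,\beta\oplus0$ halves their difference. So the form is preserved by halving, and any two formulas can be given the same $k$. Negation exchanges $\alpha$ and $\beta$, and $\dm a$ is linear. Moreover,
\begin{align*}
(\alpha-\beta)+(\alpha'-\beta')&=2\big((\alpha\oplus\alpha')-(\beta\oplus\beta')\big),\\
(\alpha-\beta)\sqcup(\alpha'-\beta')&=2\big(((\alpha\oplus\beta')\sqcup(\alpha'\oplus\beta))-(\beta\oplus\beta')\big).
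\end{align*}
Meets and dyadic multiples are definable from these operations.
\end{proof}

A \emph{listing} is a finite or infinite sequence of statements in variables $x_0,x_1,\dots$. A statement is either a \emph{test} $x_l\le x_m$ or an \emph{assignment} $x_l:=o(x_m,x_n)$, where $o$ is a basic operation. In an assignment we require that $l\notin\{m,n\}$ and that $x_l$ occurs in no earlier statement. The variables that are never assigned are the \emph{inputs}. Thus a variable that is read by a statement is an input or was assigned earlier. Unfolding the assignments turns each $x_j$ into a positive formula $\tau_j$ in the inputs. The \emph{axioms of the listing} are the inequalities $\tau_l\le\tau_m$ given by its tests.

We use deterministic counter machines that run forever. A machine has a finite set $Q$ of states, an initial state, counters $n_1,\dots,n_d$ that start at $0$, where $d\ge3$, and an oracle $\omega\in\{0,1\}^\N$. A \emph{situation} specifies the current state, which counters are zero, and the bit $\omega(n_1)$. It determines the next state and a change of $+1$, $0$ or $-1$ to each counter. A counter that is zero is never decreased.

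Some states are marked, either by a basic operation $o$ or as tests. In such a state the machine emits $x_{n_1}:=o(x_{n_2},x_{n_3})$ or $x_{n_1}\le x_{n_2}$, respectively.

\begin{lemma}\label{lem:machine}
There is a machine such that, for each $\Gamma$, some oracle makes it emit a listing whose axioms are valid in the same processes as $\Gamma$. If $\Gamma$ is an r.e.\ set of rational formulas, the oracle can be taken eventually zero.
\end{lemma}
\begin{proof}
Replace each $\gamma\in\Gamma$ by the formulas $\gamma_n+2^{-n}$, for $n\in\N$, where $\gamma_n$ is dyadic and within $2^{-n}$ of $\gamma$. This gives a set of dyadic formulas, necessarily countable, that is valid in the same processes. It is r.e.\ relative to some $\chi\in\{0,1\}^\N$, and in the effective case we can take $\chi=0$.

On the oracle $1^e0\chi$, the machine runs the $e$-th enumeration algorithm relative to $\chi$. For each dyadic formula enumerated, it computes $\alpha$ and $\beta$ as in Lemma \ref{lem:normal}. Using fresh variables, it then emits assignments that evaluate $\alpha$ and $\beta$, followed by the test for $\beta\le\alpha$. This is possible because counter machines simulate Turing machines \cite{Min67}. To read the oracle the machine loads $n_1$, and to emit a statement it loads $n_1,n_2,n_3$ and spends one step in a marked state.
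\end{proof}

\subsection{The axiom}

Fix this machine and put $\delta=1/(|A|+3)$. We add labels $H$, $T$, $H'$, $T'$, $V_1,\dots,V_d$, $S$, $E$, whose modalities we write without brackets. We also add constants $c$ and $q_s$, for $s\in Q$. The operators $H$ and $T$ will take the head and the tail of a sequence, and $V_i$ will follow counter $i$.

Put $z_i=V_iH'1$ and $b=[3V_1c-1]$. For a situation $\sigma$ with state $s$, let $g_\sigma$ be the meet of the following formulas:
\begin{itemize}
\item $q_s$;
\item for each $i$, the formula $z_i$ if counter $i$ is zero in $\sigma$, and $1-z_i$ otherwise;
\item $b$ if the oracle bit in $\sigma$ is $1$, and $1-b$ otherwise.
\end{itemize}
Let $D_{\sigma,i}$ be $T$, the identity or $T'$, according as $\sigma$ changes counter $i$ by $+1$, $0$ or $-1$. Finally, put
\[
\err=\sum_{s\text{ marked by }o}q_s\sqcap|V_1p-o(V_2p,V_3p)|,\qquad
\viol=\sum_{s\text{ a test}}q_s\sqcap(V_1p-V_2p)^+ .
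\]
The formula $U_r$ is the meet of the axioms in Figure \ref{fig:U}. An empty join is $0$.

\begin{figure}[ht]
\centering
\fbox{\renewcommand{\arraystretch}{1.3}\begin{tabular}{ll}
(U1)& $G1=1$,\quad $G(p\sqcup p')=Gp\sqcup Gp'$,\quad $G\dm ap=\dm aGp$\quad ($G\in\{H,T\}$, $a\in A$)\\
(U2)& $HH'p=TT'p=p$,\quad $HT'p=TH'p=0$,\quad $H'1+T'1=1$\\
(U3)& $Hc=r$,\quad $Tc=3c-2[3c-1]$\\
(U4)& $Hq_s=1$ if $s$ is initial, $Hq_s=0$ otherwise,\quad $Tq_s=\bigsqcup\{g_\sigma\mid\sigma\text{ leads to }s\}$\\
(U5)& $HV_ip=Hp$,\quad $TV_ip=\bigsqcup_\sigma(g_\sigma\sqcap V_iD_{\sigma,i}\,p)$\\
(U6)& $Sp=(1-\delta)Hp+\delta\,STp$\\
(U7)& $S\,\viol\le E\,S\,\err$
\end{tabular}}
\caption{The components of $U_r$.}\label{fig:U}
\end{figure}

Given $\Gamma$, take the oracle $\omega$ from Lemma \ref{lem:machine}, and put
\[
r_k=\sum_{j\ge0}2\,\omega(k+j)\,3^{-j-1},\qquad r=r_0 .
\]
Then $[3r_k-1]=\omega(k)$ and $r_{k+1}=3r_k-2\omega(k)$. If $\omega$ is eventually zero, then $r$ is rational. Let $s(k)$ and $n_i(k)$ be the state and the counters at time $k$ of the run on $\omega$. For a function $f$ we call $f_k=HT^kf$ its $k$-th \emph{coordinate}.

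\begin{lemma}\label{lem:run}
Let $Y$ validate (U1)--(U6). For all $f\in B(Y)$ and $k\in\N$:
\begin{enumerate}
\item $(q_s)_k$ is $1$ if $s=s(k)$ and is $0$ otherwise, and $(V_if)_k=f_{n_i(k)}$;
\item $Sf=(1-\delta)\sum_j\delta^jf_j$.
\end{enumerate}
If $0\le f\le1$ and $p$ has the value $f$, then also:
\begin{enumerate}\setcounter{enumi}{2}
\item $\err_k=|f_l-o(f_m,f_n)|$ if $x_l:=o(x_m,x_n)$ is emitted at time $k$, and $\err_k=0$ if no assignment is emitted;
\item $\viol_k=(f_l-f_m)^+$ if $x_l\le x_m$ is emitted at time $k$, and $\viol_k=0$ if no test is emitted.
\end{enumerate}
\end{lemma}
\begin{proof}
The identities (U1) extend to all bounded functions by translating and scaling. So $f\mapsto f_k$ is a unit-preserving Riesz homomorphism that commutes with $\dm a$ for $a\in A$. By definition and by (U2),
\[
(Tf)_k=f_{k+1},\quad(T'f)_0=0,\quad(T'f)_{k+1}=f_k,\quad(H'f)_0=f,\quad(H'f)_{k+1}=0 .
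\]
By (U3) we have $c_k=r_k$.

We prove (1) by induction on $k$. By linearity we may assume that $0\le f\le1$. The case $k=0$ is given by (U4) and (U5). Assume (1) for $k$. Then $(z_i)_k=(H'1)_{n_i(k)}$ is $1$ if $n_i(k)=0$ and is $0$ otherwise. Also $b_k=[3r_{n_1(k)}-1]=\omega(n_1(k))$. Hence $(g_\sigma)_k$ is $1$ for the situation $\sigma$ at time $k$ and is $0$ for all other situations. Taking $k$-th coordinates in (U4) gives the claim for $(q_s)_{k+1}$. In (U5) it gives
\[
(V_if)_{k+1}=(V_iD_{\sigma,i}f)_k=(D_{\sigma,i}f)_{n_i(k)}=f_{n_i(k+1)} .
\]

For (2), iterating (U6) gives $Sf=(1-\delta)\sum_{j<N}\delta^jf_j+\delta^NST^Nf$, and the last term tends uniformly to $0$. Items (3) and (4) follow from (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

\begin{proof}[Proof of (a)]
Let $Y\models U_r$. Fix a valuation of the inputs, and let $t_j\in B(Y)$ be the value of $\tau_j$. Suppose that the test $x_l\le x_m$ is emitted at time $k$. We must show that $t_l\le t_m$.

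Take $N>k$, and let $J$ bound the indices of all variables in the statements emitted before time $N$. Put
\[
f=H't_0+T'\big(H't_1+T'(\cdots+T'H't_J)\big).
\]
By (U2) we have $0\le f\le1$ and $f_j=t_j$ for $j\le J$. Give $p$ the value $f$. By Lemma \ref{lem:run}, $\err_j=0$ for $j<N$ and $\err_j\le1$ for all $j$, so $S\,\err\le\delta^N$. Since $E$ is positive and $E1\le1$, axiom (U7) gives
\[
(1-\delta)\delta^k(t_l-t_m)^+\le S\,\viol\le\delta^N .
\]
The left side does not depend on $N$, so it is $0$. Thus $Y$ validates the axioms of the listing, and hence $\Gamma$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $X\models\Gamma$ and $Y=X\times\N$. Fix a bijection $\iota:\N^2\to\N$ and put $f_k(x,n)=f(x,\iota(k,n))$. The map $f\mapsto(f_k)_k$ identifies $B(Y)$ with the space of uniformly bounded sequences in $B(Y)$. The Riesz operations and the operators $\dm a$, for $a\in A$, act coordinatewise. Define $Hf=f_0$, and define the following functions by listing their coordinates:
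\[
Tf=(f_1,f_2,\dots),\quad H'f=(f,0,0,\dots),\quad T'f=(0,f_0,f_1,\dots),\quad V_if=(f_{n_i(k)})_k .
\]
Each of these operators is composition with a partial map on the factor $\N$, with value $0$ where the map is undefined. So each is given by a subprobability kernel. Note that $HT^kf=f_k$, in agreement with our earlier notation.

Let $c=(r_k)_k$, and define $q_s$ and $S$ by the formulas in Lemma \ref{lem:run}(1,2). Axioms (U1), (U2) and (U6) are immediate. As in the proof of that lemma, $(g_\sigma)_k$ indicates whether $\sigma$ is the situation at time $k$. So (U3)--(U5) hold in each coordinate.

It remains to define $E$. Put
\[
P=\mathrm{id}+\sum_{a\in A}\dm a,\qquad E=2\delta\sum_{i\ge0}\delta^iP^i .
\]
Since $1-\delta(|A|+1)=2\delta$, we have $E1\le1$. Hence $E$ is given by a subprobability kernel.

To check (U7), give $p$ any value $f$. Let $t_j$ be the value of $\tau_j$ in $Y$ when each input $x_i$ has the value $f_i$. Let $e_k$ be the join of the functions $|f_j-t_j|$ over those $x_j$ that are assigned before time $k$, so that $e_0=0$. A variable $x_j$ read at time $k$ is an input or was assigned earlier, and in both cases $|f_j-t_j|\le e_k$.

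If $x_l:=o(x_m,x_n)$ is emitted at time $k$, then
\[
|f_l-t_l|\le\err_k+|o(f_m,f_n)-o(t_m,t_n)|\le\err_k+Pe_k .
\]
As $e_k\le Pe_k$, we obtain $e_{k+1}\le\err_k+Pe_k$ for every $k$. Therefore $e_k\le\sum_{j<k}P^{k-1-j}\err_j$.

If $x_l\le x_m$ is emitted at time $k$, then $t_l\le t_m$, because $Y\models\Gamma$. Hence $\viol_k\le2e_k$ for every $k$, and
\[
S\,\viol\le2(1-\delta)\sum_{i,j\ge0}\delta^{i+j+1}P^i\err_j=E\,S\,\err .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:higman}
The logics over $A$ are exactly the sets $L_r=\{\phi\text{ over }A\mid U_r\vdash\phi\}$, for $r\in[0,1]$. A logic is axiomatized by an r.e.\ set of rational formulas if and only if it is $L_r$ for some rational $r$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:complete}, each $L_r$ is a logic. Conditions (a) and (b) give $\Gamma\models\phi\Leftrightarrow U_r\models\phi$ for all $\phi$ over $A$, so $L_r$ is the logic axiomatized by $\Gamma$.

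It remains to axiomatize $L_r$ for rational $r$. Let $\Gamma\subseteq L_r$ be the set of dyadic $\psi$ over $A$ with $U_r\vdash_0\psi$. It is r.e.\ by Lemma \ref{lem:basic}(3). Let $\phi\in L_r$, and let $\phi'$ be dyadic and within $2^{-n}$ of $\phi$. Then $\phi'+2^{1-n}\in\Gamma$, so $\Gamma\models\phi+3\cdot2^{-n}$. Since $n$ is arbitrary, $\Gamma\models\phi$.
\end{proof}

\section{Markov chains}\label{sec:chains}

Probabilistic logics are often interpreted over Markov chains only. For the least logic this makes no difference. For its extensions it does.

\begin{example}
Take a constant $c$, the determinism axioms for $\dm0$ and $\dm1$, and
\[
\dm0c=\tfrac12c,\qquad\dm1c=\tfrac12(1+c),\qquad\Diamond1=1,\qquad2\Diamond p=\Diamond\dm0p+\Diamond\dm1p .
\]
These axioms hold on $[0,1]$ with $c(x)=x$, the maps $x\mapsto x/2$ and $x\mapsto(1+x)/2$, and Lebesgue integration for $\Diamond$. In any process validating them, iterating the last axiom gives $\Diamond g(c)=2^{-n}\sum_{j<2^n}\Diamond g((j+c)/2^n)$ for each continuous piecewise linear $g$. The right side tends to $\int_0^1g$. So $c$ is uniformly distributed after one $\Diamond$-step, and no nonempty Markov chain validates the axioms.
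\end{example}

\subsection{Degrees of incompleteness}

\begin{theorem}\label{thm:blok}
The least logic is the only logic that is valid in all Markov chains. For every other logic $L$ there are exactly $2^{\aleph_0}$ logics that are valid in the same Markov chains as $L$.
\end{theorem}
\begin{proof}
Let $L$ be different from the least logic. By Theorem \ref{thm:complete} there are $\phi\in L$, a process $X$, a valuation $v$ and a state $x_0$ with $\sem\phi_v(x_0)<0$.

For the first claim we use a standard approximation (compare \cite{DGJP03}). Partition $X$ into finitely many measurable cells, on each of which every subformula of $\phi$ varies by at most $\eta$. Choose a point $x_C$ in each cell $C$, with $x_0$ among them. Give the cells the transition probabilities $\kappa_a(x_C)(C')$ and the valuation $v(p)(x_C)$. By induction, the value of a subformula at $C$ is within $O(\eta)$ of its value at $x_C$. For small $\eta$, this finite chain refutes $\phi$.

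For the second claim, note that there are at most $2^{\aleph_0}$ logics, since a logic is determined by its dyadic members. We construct that many.

\emph{Perturbing $X$.} Let $0<\varepsilon<\frac13$ and $\theta\in(\varepsilon,2\varepsilon]$, and let $\lambda_\theta$ be the uniform probability measure on $[\varepsilon,\theta]$. Let $X_\theta$ be the process on the disjoint union of the spaces $X$ and $[\varepsilon,2\varepsilon]$ with
\[
\kappa'_a(x)=(1-3\varepsilon)\kappa_a(x)+3\varepsilon\lambda_\theta\quad(x\in X),\qquad\kappa'_a(t)=t\lambda_\theta\quad(t\in[\varepsilon,2\varepsilon]).
\]
Extend $v$ by $0$. By induction, the values of each formula on $X$ change by $O(\varepsilon)$, uniformly in $\theta$. Fix $\varepsilon$ so small that $\phi$ is negative at $x_0$ in every $X_\theta$.

\emph{Separating formulas.} Fix one modality $\Diamond$. For a state $y$ of any process, let $\mu_y$ be the image of its transition measure under the function $\sem{\Diamond1}$. Let $C_\theta$ be the set of subprobability measures on $[0,1]$ of the form $t\lambda_\theta+\nu$, where $\varepsilon\le t\le3\varepsilon$ and $\nu$ is carried by $[3\varepsilon,1]$. These sets are convex, weak-$*$ compact and pairwise disjoint, and they contain no purely atomic measure. In $X_\theta$ the function $\sem{\Diamond1}$ is at least $3\varepsilon$ on $X$ and is the identity on $[\varepsilon,2\varepsilon]$. So $\mu_y\in C_\theta$ for all $y\in X_\theta$.

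Let $y$ be a state of any process with $\mu_y\notin C_\theta$. By the Hahn--Banach theorem and uniform approximation, there are a continuous piecewise linear $g$ and a real $d$ such that $\int g\,d\mu_y<d\le\int g\,d\mu$ for all $\mu\in C_\theta$. Then
\[
\psi_{\theta,y}=\Diamond g(\Diamond1)-d
\]
is a variable-free formula that is valid in $X_\theta$ and negative at $y$.

\emph{The logics.} Put $L^\theta=L\cap\Log(X_\theta)$. It contains $\chi\sqcup\psi_{\theta,y}$ for every $\chi\in L$. Suppose that a chain validates $L^\theta$, and let $y$ be one of its states. Then $\mu_y$ is purely atomic, so $\psi_{\theta,y}$ is defined. Hence each $\chi\in L$ is nonnegative at $y$ under every valuation. Thus $L^\theta$ and $L$ are valid in the same chains.

Finally, let $\theta'\ne\theta$, and let $y$ be the state $x_0$ of $X_{\theta'}$. Then $\phi\sqcup\psi_{\theta,y}$ belongs to $L^\theta$ and is refuted in $X_{\theta'}$. So the logics $L^\theta$ are pairwise distinct.
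\end{proof}

\subsection{The complexity of consequence}

We use two standard facts \cite{Rog67}. If $(W_e)$ is the usual enumeration of the r.e.\ sets, then $\{e\mid W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete. There is a uniformly recursive sequence $(T_e)$ of trees on $\N$ such that $\{e\mid T_e\text{ has no infinite branch}\}$ is $\Pi^1_1$-complete.

\begin{theorem}\label{thm:complexity}
Let $A$ be finite and let $\Gamma$ be an r.e.\ set of rational formulas. The set of rational $\phi$ with $\Gamma\models\phi$ is $\Pi^0_2$, and the set of rational $\phi$ with $\Gamma\chmodels\phi$ is $\Pi^1_1$.

There is a rational formula $\gamma$, with one modality, for which these two sets are $\Pi^0_2$-complete and $\Pi^1_1$-complete respectively, even when $\phi$ is required to be variable-free.
\end{theorem}
\begin{proof}
\emph{Upper bounds.} The first follows from Theorem \ref{thm:complete} and Lemma \ref{lem:basic}(3). For the second, it suffices to consider chains on $\N$, since $X$ can be replaced by $X\times\N$. Code such a chain by a real that lists its transition probabilities and their row sums. By Lemma \ref{lem:cont}, validity need only be checked for rational valuations of finite support. For these, the value of a formula at a state can be computed from the code to any precision. Validity is therefore arithmetical in the code, and quantifying over codes gives a $\Pi^1_1$ condition.

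\emph{An infinite axiomatization.} Take labels $n,b$ and constants $y,z,\rho,\rho'$. For $k\in\N$ put
\[
\chi_k=\big((z-2^{-k-1})\sqcap(2^{-k+1}-z)\big)^+ .
\]
Wherever $z>0$, some $\chi_k$ is positive. Where $z=2^{-j}$, only $\chi_j$ is positive. Let $\Gamma_0$ be the following r.e.\ set of axioms:
\begin{enumerate}
\item[(G1)] $\dm n1=\dm b1=1$;
\item[(G2)] $\dm b(1-k|y-t|)^+\le\frac2k+z$, for $k\ge1$ and $t\in\mathbb Q$;
\item[(G3)] $\rho\sqcap\chi_e\sqcap\dm n\chi_{k_1}\sqcap\dots\sqcap\dm n^m\chi_{k_m}\le0$, whenever $(k_1,\dots,k_m)\notin T_e$;
\item[(G4)] $\rho'\sqcap\chi_e\le2^{-k}$, whenever $W_e$ has at least $k$ elements.
\end{enumerate}

For $\alpha\in\N^\N$ we define a chain $C_\alpha$. Its states are $x_0,x_1,\dots$ and the dyadic rationals $u\in[0,1)$. The kernel $\kappa_n$ moves $x_i$ to $x_{i+1}$ and fixes each $u$. Put $y(x_i)=0$, $y(u)=u$, $z(x_i)=2^{-\alpha(i)}$ and $z(u)=1$. At a state with $z=2^{-j}$, let $\kappa_b$ be uniform on the multiples of $2^{-j}$ in $[0,1)$. An interval of length $2/k$ contains at most $2^{j+1}/k+1$ of these points, so (G1) and (G2) hold. The constants $\rho$ and $\rho'$ will vanish outside $x_0$.

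We claim that
\begin{align}
\Gamma_0\models\rho'\sqcap\chi_e\le0&\iff W_e\text{ is infinite},\label{eq:pi2}\\
\Gamma_0\chmodels\rho\sqcap\chi_e\le0&\iff T_e\text{ has no infinite branch}.\label{eq:pi11}
\end{align}
If $W_e$ is infinite, then (G4) gives $\rho'\sqcap\chi_e\le0$. If $W_e$ has $K$ elements, take $C_\alpha$ with $\alpha(0)=e$, $\rho(x_0)=0$ and $\rho'(x_0)=2^{-K}$. It validates $\Gamma_0$ and refutes the inequality. This proves \eqref{eq:pi2}.

If $T_e$ has an infinite branch $(k_1,k_2,\dots)$, take $C_\alpha$ with $\alpha=(e,k_1,k_2,\dots)$, $\rho(x_0)=1$ and $\rho'(x_0)=0$. It validates $\Gamma_0$ and refutes $\rho\sqcap\chi_e\le0$.

Conversely, let a chain validate $\Gamma_0$. We first show that $z>0$ at each state $x$. By (G1), $\kappa_b(x)$ gives some state $x'$ a mass $m>0$. For each $k$, choose a rational $t$ within $1/(2k)$ of $y(x')$. Then (G2) gives $m/2\le2/k+z(x)$, and hence $z(x)\ge m/2$.

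Now suppose that $\rho\sqcap\chi_e$ is positive at a state $x_0$. By (G1) there is a path $x_0,x_1,\dots$ of $\kappa_n$-transitions of positive probability. For $i\ge1$, choose $k_i$ such that $\chi_{k_i}$ is positive at $x_i$. Then every $\dm n^i\chi_{k_i}$ is positive at $x_0$. By (G3), $(k_1,k_2,\dots)$ is an infinite branch of $T_e$. This proves \eqref{eq:pi11}.

\emph{A single axiom.} Apply Theorem \ref{thm:universal} to $\Gamma_0$, with rational $r$. Reducts of chains are chains, and $X\times\N$ is a chain if $X$ is. So \eqref{eq:pi2} and \eqref{eq:pi11} hold with $U_r$ in place of $\Gamma_0$. Lemma \ref{lem:unimodal} now gives $\gamma$.
\end{proof}

It was asked in \cite[\S6.3]{FMM20} whether the initial modal Riesz space is Archimedean, and Lucas and Mio \cite{LM21} proved that it is. One more equation can change the answer.

\begin{corollary}
The Archimedean rule cannot be omitted from Theorem \ref{thm:complete}. The variety of modal Riesz spaces with one modality defined by $\gamma([x_1],\dots,[x_n])\ge0$ has a non-Archimedean initial algebra.
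\end{corollary}
\begin{proof}
A $\Pi^0_2$-complete set is not r.e. By Lemma \ref{lem:basic}(3), some variable-free $\phi$ therefore satisfies $\gamma\vdash\phi$ but not $\gamma\vdash_0\phi$. In the initial algebra, $\phi+\frac1n\ge0$ holds for all $n$ and $\phi\ge0$ fails.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Any assumption on Markov processes that can be written in Riesz modal logic can be added to the calculus of \cite{FMM20} without loss of completeness. With finitely many hidden modalities, one axiom is always enough for a finite language. Real-valued formulas, continuous state spaces and the Archimedean rule are all needed for completeness in this generality.

Our treatment of fixed points is limited to iterations that are linear in the variables of the axioms. Lemma \ref{lem:cont} fails for formulas such as $\mu Z.\,p\sqcup\Diamond Z$, and we make no claim about axiom schemes that contain them. It would be useful to know which of these schemes are complete.

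We also do not have syntactic conditions on $\Gamma$ that guarantee completeness for Markov chains, or that make the Archimedean rule redundant. By the results of Section \ref{sec:chains}, these are the two questions for which a theorem in the style of Sahlqvist is still needed.

\appendix

\section{Reduction to one modality}\label{app:unimodal}

We adapt the simulation method of Thomason, as developed by Kracht and Wolter \cite{KW99}. The total mass of a transition measure serves as a marker.

\begin{lemma}\label{lem:unimodal}
Let $A=\{1,\dots,m\}$. There are a finite set $\Delta$ of rational formulas with one modality, and a computable translation $\phi\mapsto\phi^\dagger$ of rational formulas over $A$ into rational formulas with one modality, such that
\[
\Gamma\models\phi\iff\Delta\cup\Gamma^\dagger\models\phi^\dagger,\qquad
\Gamma\chmodels\phi\iff\Delta\cup\Gamma^\dagger\chmodels\phi^\dagger .
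\]
The translation introduces no variables.
\end{lemma}
\begin{proof}
For $0\le i\le m$ put $w_i=1-\frac i{2m}$ and $e_i=(1-2m|\Diamond1-w_i|)^+$. Write $e\cdot_M\psi$ for $(\psi\sqcap Me)\sqcup(-Me)$. This is $0$ where $e=0$, and it is $\psi$ where $e=1$ and $|\psi|\le M$. Let $(\cdot)^*$ fix the variables, $0$ and $1$, and commute with the Riesz operations. With $M=M_\phi$, put
\[
(\dm i\phi)^*=2m\,\Diamond\big(e_i\cdot_M\Diamond(e_0\cdot_M\phi^*)\big),\qquad\phi^\dagger=e_0\cdot_M\phi^* .
\]
Let $\Delta$ consist of $e_i\sqcap(1-e_i)=0$ for $0\le i\le m$, and $(\dm i1)^*\le1$ for $1\le i\le m$.

Let $(Z,\kappa)$ validate $\Delta$. Each $e_i$ is the indicator of a measurable set $Z_i$. On $Z_0$ define
\[
\kappa_i(x)(N)=2m\int_{Z_i}\kappa(y)(N)\,d\kappa(x)(y).
\]
These are subprobability kernels, by $\Delta$. By induction, for each valuation on $Z$, the restriction of $\sem{\phi^*}$ to $Z_0$ is the value of $\phi$ in the process $Z_0$. Every valuation on $Z_0$ extends to $Z$, so $Z\models\phi^\dagger$ if and only if $Z_0\models\phi$.

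Every process $X$ over $A$ arises in this way. Let $Z=(X\times\{0,\dots,m\})\cup\{\bot\}$, with $\kappa(\bot)=0$. Let $(x,0)$ move to each $(x,i)$, for $i\ge1$, with probability $1/m$. Let $(x,i)$ move into $X\times\{0\}$ according to $\frac12\kappa_i(x)$, and to $\bot$ with probability $w_i-\frac12\kappa_i(x)(X)\ge0$. Then $Z_i=X\times\{i\}$, the process $Z$ validates $\Delta$, and $Z_0$ is isomorphic to $X$. Both constructions take chains to chains, which proves the lemma.
\end{proof}

\end{document}
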